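\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TV}{TV}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The limiting modularity of a nearest neighbor graph\\ depends only on the intrinsic dimension}
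\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Point clouds are often clustered by maximizing modularity on their $k$-nearest neighbor graph, with $k$ fixed. We determine the large-sample behavior of the optimum. For $n$ points from an almost everywhere continuous density on a manifold of dimension $m\ge2$, and for every $k$, the maximum modularity is $1-(c_{m,k}+o_P(1))n^{-1/(m+1)}$. The constant depends only on $m$ and $k$, and it is positive for all $k\ge k_0(m)$. When it is positive, optimal partitions have an effective number of communities of order $n^{1/(m+1)}$, and the edges they cut are distributed like the data.
\end{abstract}

\section{Introduction}

Let $\X_n=\{X_1,\ldots,X_n\}$ be an independent sample from a law $\mu$ on $\R^d$, and fix $k\ge1$. The $k$-nearest neighbor ($k$-NN) graph $G_n$ joins two sample points when one is among the $k$ nearest to the other, with ties broken by index. Let $e_n$ be its number of edges and $\vol(A)$ the sum of the degrees in a vertex set $A$. For a partition $\A$ of $\X_n$, let $\cut(\A)$ count the edges between different parts. The modularity of Newman and Girvan \cite{NG}, at resolution $\gamma>0$ \cite{RB1}, is
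\[
Q_\gamma(\A):=1-\frac{\cut(\A)}{e_n}-\gamma\sum_{A\in\A}\Big(\frac{\vol(A)}{2e_n}\Big)^2,
\qquad Q^*_\gamma:=\max_{\A}Q_\gamma(\A).
\]
The classical choice is $\gamma=1$. This is the objective of the Louvain and Leiden algorithms \cite{Louvain,Leiden}, which are routinely run on $k$-NN graphs and their weighted variants \cite{Levine}.

An observed modularity can be interpreted only against its value on data without clusters \cite{GSA,RB2}. We therefore ask how large $Q^*_\gamma$ is, what features of $\mu$ it reflects, and what the optimal partitions look like. For random geometric graphs, the survey \cite{MS} records only that the modularity tends to one.

The answer involves four constants. Let $\Pi_1$ be a unit Poisson process in $\R^m$ and $\G$ its $k$-NN graph. Almost surely $\G$ has at most one infinite component \cite{HM}. Call it $\Cl$, with $\Cl=\emptyset$ if there is none. A function $h(x)$ of a vertex is \emph{covariant} if it is a measurable function of $\Pi_1-x$. Its intensity is $\langle h\rangle:=\E\sum_{x\in\Pi_1\cap[0,1]^m}h(x)$. Put $\delta:=\langle\deg\rangle$ and $\theta:=\langle\one_{\Cl}\deg\rangle$, and define the \emph{surface tension}
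\begin{equation}\label{eq:tau}
\tau:=\inf_{\psi}\frac12\Big\langle\sum_{y\sim x}\big|\nu\cdot(y-x)+\psi(y)-\psi(x)\big|\Big\rangle .
\end{equation}
The infimum is over bounded covariant $\psi$. By isotropy it does not depend on the unit vector $\nu$. Finally, for a bounded open set $\Omega\subset\R^m$, let
\[
J_{\tau,\theta}(\Omega):=\inf\Big\{\frac\tau2\sum_i\Per(E_i;\Omega)+\theta^2\sum_i|E_i|^2\Big\},
\qquad
\kappa_m:=\lim_{L\to\infty}\frac{J_{1,1}((0,L)^m)}{L^m},
\]
where the infimum is over countable partitions of $\Omega$ with finite total perimeter.

Our main theorem reads as follows.

\begin{theorem}[Limiting modularity]\label{thm:main}
Fix $k\ge1$ and $2\le m\le d$. Assume that:
\begin{enumerate}[itemsep=0pt,label=(\roman*)]
\item\label{a:M} $\M$ is an $m$-dimensional embedded $C^1$ submanifold of $\R^d$, and for all $x\in\M$, $r>0$ and $u\in(0,1]$ the set $\M\cap B(x,r)$ can be covered by $C_{\M}u^{-m}$ balls of radius $ur$;
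\item\label{a:f} $\mu$ has a density $f$ with respect to $m$-dimensional Hausdorff measure on $\M$, and $f$ is continuous at $\mu$-almost every point.
\end{enumerate}
If $\gamma=\gamma_n$ satisfies $\gamma n^{1/m}\to\infty$ and $\gamma/n\to0$, then, in probability,
\[
\Big(\frac n\gamma\Big)^{\frac1{m+1}}\big(1-Q^*_\gamma\big)\longrightarrow
c_{m,k}:=\kappa_m\Big(\frac{2\tau}{\delta}\Big)^{\frac m{m+1}}\Big(\frac\theta\delta\Big)^{\frac2{m+1}} .
\]
\end{theorem}

Condition \ref{a:M} holds for compact manifolds, for affine subspaces (including $\R^d$ itself), and for their open subsets. The density need not be bounded above or below, and there is no tail condition.

\begin{remark}
Continuity cannot be dropped from \ref{a:f}. Build a Cantor set $K\subset[0,1]$ of positive measure by removing middle gaps of length $2^{-i}i^{-2}$ at stage $i$, and let $\mu$ be uniform on $K^m$. Take $j$ with $2^{jm}\asymp n/\log^2n$. With probability tending to one, each stage-$j$ cube holds of order $\log^2n$ points, so all edges have length at most $\sqrt m\,2^{-j}$. The partition into cubes of stage $j-\lceil3\log_2j\rceil$ then cuts no edge, and $1-Q_1^*=O_P(n^{-1}\log^{3m+2}n)$.
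\end{remark}

The constants have the following properties.

\begin{lemma}\label{lem:const}
\begin{enumerate}[itemsep=0pt,label=(\alph*)]
\item The limit $\kappa_m$ exists, and $(m+1)(2^{-m}v_m)^{1/(m+1)}\le\kappa_m\le m+1$, where $v_m$ is the volume of the unit ball. For every parallelepiped $\Omega$,
\[
\lim_{K\to\infty}\frac{J_{\tau,\theta}(K\Omega)}{|K\Omega|}=\Lambda:=\kappa_m\tau^{\frac m{m+1}}\theta^{\frac2{m+1}} .
\]
\item We have $c_{m,k}>0$ if and only if $\tau>0$. There is $k_0(m)$ such that this holds for all $k\ge k_0(m)$. It fails if $\G$ has no infinite component.
\end{enumerate}
\end{lemma}

We do not determine the smallest $k$ with $\tau>0$. When $\tau=0$, Theorem \ref{thm:main} says only that $1-Q^*_\gamma$ is of smaller order than $(\gamma/n)^{1/(m+1)}$.

\subsection{Literature review}

Theorem \ref{thm:main} belongs both to the study of modularity in random graphs and to the study of continuum limits of graph cuts. The closest earlier results are these.
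\begin{enumerate}[itemsep=0pt,label=(\arabic*)]
\item Guimer\`a, Sales-Pardo and Amaral \cite{GSA} found the exponent $1/(m+1)$ for regular lattices by evaluating partitions into boxes.
\item Davis and Sethuraman \cite{DS} studied random geometric graphs whose degrees grow faster than $\log n$, for Lipschitz densities bounded away from zero on a bounded Euclidean domain. They proved that the maximum modularity tends to one. They also showed that optimal partitions with a \emph{bounded} number of parts converge to solutions of a weighted Kelvin problem.
\item Graph cuts converge to weighted perimeters when degrees grow fast enough \cite{GTS,MP}. At bounded mean degree, limits of this kind are known for the planar Poisson--Delaunay graph \cite{BP} and for supercritical Bernoulli percolation \cite{Gold}. The latter rests on the coarse graining of Pisztora \cite{Pisztora}, and hence on the Grimmett--Marstrand theorem \cite{GM}.
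\end{enumerate}
Our results go beyond these in the following ways.
\begin{enumerate}[itemsep=0pt,label=(\arabic*)]
\item We optimize over all partitions of a random graph and obtain the leading constant.
\item We give the sharp form of the convergence to one, at bounded degree, on manifolds, and with no restriction on the number of parts. In this regime the density disappears from the limit.
\item We treat every $k$. The $k$-NN graph is not monotone in the point set, so the usual proofs of the Grimmett--Marstrand theorem do not apply. Lemma \ref{lem:iso} derives the isoperimetric estimate needed for coarse graining from $\tau>0$ and uniqueness of the infinite component.
\end{enumerate}

\subsection{Proof sketch}

For a vertex set $V$ of a $k$-NN graph and a length scale $\ell$, define
\[
F_\ell(V):=\min_{\A\text{ partition of }V}\Big\{\cut(\A)+\ell^{-(m+1)}\sum_{A\in\A}\vol(A)^2\Big\}.
\]
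Here $\cut$ counts only edges inside $V$, while $\vol$ uses degrees in the whole graph. Let $\partial V$ be the number of edges leaving $V$. For disjoint sets $V_0,V_1,\ldots$, restricting and combining partitions gives
\begin{equation}\label{eq:add}
\sum_{i\ge1}F_\ell(V_i)\le F_\ell\Big(\bigcup_{i\ge0}V_i\Big)\le F_\ell(V_0)+\sum_{i\ge1}\big(F_\ell(V_i)+\partial V_i\big).
\end{equation}

Two deterministic bounds control the regions where the density behaves badly. The first is a form of the classical cone lemma \cite{BB}. The second adapts the sphere separators of \cite{MTTV}.

\begin{lemma}[Degrees and long edges]\label{lem:deg}
There is $\Delta=\Delta(d,k)$ such that, in the $k$-NN graph of any locally finite subset of $\R^d$, all degrees are at most $\Delta$, and at most $\Delta$ edges of length at least $r$ have an endpoint in a given ball of radius $r$.
\end{lemma}

\begin{lemma}[Crude partition]\label{lem:crude}
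Under condition \ref{a:M} there is $C$ such that $F_\ell(V)\le C|V|/\ell$ for all $\ell\ge2$ and all $V\subset\X_n$.
\end{lemma}

Near a typical point of $\M$, the rescaled sample resembles a Poisson process in the tangent space. This localization is used for sums of local NN statistics in \cite{PY,HH}. Since $F_\ell$ is not such a sum, we need it on windows of growing size.

Let $\Pi$ be a unit Poisson process on $\R^m\times[0,2]$, and let $\Pi_s\subset\R^m$ consist of the points with mark at most $s$. Fix an open parallelepiped $\Omega$ centered at the origin, and $\rho$ with $\overline\Omega\subset B(0,\rho)$.

\begin{definition}\label{def:copy}
A finite set $\X\subset\R^d$ is an \emph{$(\varepsilon,\ell)$-copy} of $\Pi$ if a subset $X\subset\X$ can be identified with a subset of $\R^m$ so that:
\begin{enumerate}[itemsep=0pt,label=(\alph*)]
\item $\Pi_{1-\varepsilon}\cap B(0,3\rho\ell)\subset X\subset\Pi_{1+\varepsilon}\cap B(0,3\rho\ell)$;
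\item the identification changes distances by a factor between $(1+\varepsilon)^{-1}$ and $1+\varepsilon$;
\item in $\R^d$, the set $\X\setminus X$ is at distance at least $\rho\ell/2$ from $X\cap B(0,2\rho\ell)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Local limit]\label{thm:local}
Let $\ell\to\infty$ and $\varepsilon_\ell\to0$ along a sequence. Suppose that $\X$ is an $(\varepsilon_\ell,\ell)$-copy of $\Pi$ with probability tending to one, and put $V:=X\cap\ell\Omega$. Then the following hold in the $k$-NN graph of $\X$.
\begin{enumerate}[itemsep=0pt,label=(\alph*)]
\item In probability, $|V|/\ell^m\to|\Omega|$ and $\vol(V)/\ell^m\to\delta|\Omega|$. With probability tending to one, $\partial V\le C(\Omega)\ell^{m-1}$, where $C(K\Omega)=K^{m-1}C(\Omega)$.
\item In probability, $F_\ell(V)/\ell^{m-1}\to J_{\tau,\theta}(\Omega)$.
\end{enumerate}
\end{theorem}

The lower bound in (b) is the main step, and it faces two obstacles. First, several communities might interpenetrate at scales between $1$ and $\ell$ without cutting many edges. Lemma \ref{lem:iso} rules this out. Second, the graph of $\X$ differs from $\G$ in $o(\ell^m)$ edges, which may be far more than the size $\ell^{m-1}$ of the cut. We confine the cut to large connected sets of cubes, and these contain few of the differing edges.

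Summing over windows gives the next result.

\begin{theorem}\label{thm:global}
Assume \ref{a:M} and \ref{a:f}, and let $\ell\to\infty$ with $\ell=o(n^{1/m})$. Then $e_n/n\to\delta/2$ in probability, and for every open $U\subset\M$,
\[
\frac\ell n\,F_\ell(\X_n\cap U)\longrightarrow\Lambda\,\mu(U)\quad\text{in probability.}
\]
\end{theorem}

To deduce Theorem \ref{thm:main}, take $\ell^{m+1}=2\delta n/\gamma$. The conditions on $\gamma$ say exactly that $\ell\to\infty$ and $\ell=o(n^{1/m})$. By definition, $e_n(1-Q_\gamma^*)=F_{\ell'}(\X_n)$ with $\ell'^{\,m+1}=4e_n/\gamma$. The ratio $F_{\ell'}/F_\ell$ lies between $1$ and $(\ell/\ell')^{m+1}$, which tends to one in probability. Hence $\ell(1-Q^*_\gamma)\to2\Lambda/\delta$, and this is the assertion.

\subsection{Some consequences for clustering}

\begin{theorem}[Near-optimal partitions]\label{thm:struct}
In the setting of Theorem \ref{thm:main}, suppose that $c_{m,k}>0$. Let $\A_n$ be any partitions with $(1-Q_\gamma(\A_n))/(1-Q^*_\gamma)\to1$ in probability. Then the following limits hold in probability.
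\begin{enumerate}[itemsep=0pt,label=(\alph*)]
\item The effective number of communities $N_n:=1/\sum_{A\in\A_n}(\vol(A)/2e_n)^2$ satisfies
\[
N_n/(\gamma^mn)^{1/(m+1)}\to(m+1)/c_{m,k}.
\]
\item For every open $U\subset\M$ with $\mu$-null boundary, the proportion of cut edges that have both endpoints in $U$ tends to $\mu(U)$.
\end{enumerate}
\end{theorem}

For example, in $\R^m$ a single Gaussian and a well-separated Gaussian mixture give the same value of $1-Q_1^*$ to first order, and the same effective number of communities. By (a), each true cluster is broken into a diverging number of pieces. By (b), the cut edges show no first-order preference for regions of low density.

\section{Proofs}

Constants $C$ may change from line to line. We use two standard facts.

First, the edge lengths of $\G$ have superexponential tails. So the total length of the edges meeting a ball has all moments, and almost surely the edges meeting $B(0,r)$ have length $O(\log r)$.

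Second, we use the ergodic theorem \cite[Section 12.2]{DVJ} in the following forms. If $\langle|h|\rangle<\infty$, the measure with mass $r^{-m}h(x)$ at each point $x/r$ converges vaguely to $\langle h\rangle\,dz$ almost surely. If $Y$ is a square-integrable random field determined by $\Pi$ and commuting with translations by $\R^m$ or by a lattice, then almost surely $Y(r\,\cdot)$ converges weakly in $L^2_{\rm loc}$ to its mean. Moreover, the integral of $Y(r\,\cdot)^2$ over uniformly bounded sets of vanishing measure tends to zero.

For sets of finite perimeter we refer to \cite{AFP}.

\subsection{Proof of Theorem \ref{thm:global}}

Up to a null set, $U$ is a countable disjoint union of images $\Phi(O)$ of $C^1$ parametrizations, with $O\subset\R^m$ open. Fix $\eta>0$ and keep finitely many of them, carrying all but $\eta$ of the mass of $U$. For $K\ge1$, a \emph{cell} is the image under $\Phi$ of a cube of the grid $K\ell n^{-1/m}\mathbb Z^m$ that lies in $O$. Call a cell \emph{typical} if its set $V$ of sample points satisfies
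\[
\big|\ell F_\ell(V)-\Lambda|V|\big|\le\eta|V|,\qquad \ell\,\partial V\le\eta|V|,\qquad\big|\vol(V)-\delta|V|\big|\le\eta|V|.
\]

Let $g$ be the density of $\mu$ in the chart. Fix $z\in O$ such that $f$ is positive and continuous at $\Phi(z)$, and put
\[
T:=f(\Phi(z))^{1/m}\big(D\Phi(z)^\top D\Phi(z)\big)^{1/2},\qquad\text{so that }\det T=g(z).
\]
Let $z_n$ be the center of the grid cube containing $z$. Use the coordinates $y=n^{1/m}T(z'-z_n)$, and dilate $\R^d$ by $(nf(\Phi(z)))^{1/m}$, which does not change the graph. The cell becomes $\ell\Omega$ with $\Omega=KT(-\frac12,\frac12)^m$.

Since $\ell n^{-1/m}\to0$, the intensity $g_n(y)$ of the sample tends to one uniformly on $B(0,3\rho\ell)$. Since $\Phi$ is a $C^1$ chart of an embedded manifold, conditions (b) and (c) of Definition \ref{def:copy} hold with $\varepsilon\to0$. With probability tending to one, the sample lies between two nested Poisson samples of mean sizes $n\pm n^{2/3}$. Inside the window, these can be realized as the points $(y,s)\in\Pi$ with $s\le(1\pm n^{-1/3})g_n(y)$. This gives condition (a).

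Now apply Theorem \ref{thm:local} and Lemma \ref{lem:const}(a). For all $K$ large enough, depending on $z$, the cell containing $z$ is typical with probability tending to one, and its point set $V_z$ satisfies $|V_z|/(K\ell)^m\to g(z)$ in probability. The expected proportion of the sample that lies in typical cells is
\[
\sum_{O}\int_O\frac{\E\big[|V_z|\,\one\{\text{the cell of $z$ is typical}\}\big]}{(K\ell)^m}\,dz .
\]
Apply Fatou's lemma as $n\to\infty$ and then as $K\to\infty$. For some $K$ and all large $n$, the set $V_0$ of points of $\X_n\cap U$ outside typical cells has $\E|V_0|\le2\eta n$. By \eqref{eq:add} and Lemma \ref{lem:crude},
\[
\big|\ell F_\ell(\X_n\cap U)-\Lambda|\X_n\cap U|\big|\le2\eta n+C|V_0|.
\]
For $U=\M$, Lemma \ref{lem:deg} likewise gives $|2e_n-\delta n|\le\eta n+C|V_0|$. As $\eta$ is arbitrary, both claims follow. \qed

\subsection{Proof of Theorem \ref{thm:local}(a)}

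Convergence in probability can be checked along subsequences. We may therefore assume, here and in the proof of (b), that $\ell$ grows so fast that all exceptional probabilities below are summable. We then argue on an event of probability one, with auxiliary parameters taken from countable sets. Write $G$ for the $k$-NN graph of $\X$.

For $x\in\Pi_{1+\varepsilon}$, let $r_j(x)$ be the distance to its $j$th nearest neighbor in $\Pi_{1+\varepsilon}$. Call $x$ \emph{$\varepsilon$-settled} if $x$ and its $k$ nearest neighbors lie in $\Pi_{1-\varepsilon}$, and
\[
r_k(x)\le1/\varepsilon,\qquad r_{k+1}(x)>(1+\varepsilon)^2r_k(x).
\]
Almost surely, each point of $\Pi_2$ is, for all small $\varepsilon$, either settled or absent from $\Pi_{1+\varepsilon}$. So the intensity of unsettled points tends to zero with $\varepsilon$. For fixed $\varepsilon$ and large $\ell$, a settled point of $B(0,2\rho\ell)$ belongs to $X$ and has the same $k$ nearest neighbors in $\X$ as in $\Pi_1$.

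A \emph{defect} is an edge that belongs to exactly one of $G$ and $\G$. Consider a defect with an endpoint in $\ell\Omega$. If the endpoint that selects it lies in $B(0,2\rho\ell)$, that endpoint is unsettled. Otherwise the edge has length at least $\rho\ell/2$, and Lemma \ref{lem:deg} allows only $O(1)$ such edges. Therefore
\begin{equation}\label{eq:defect}
\#\{\text{defects with an endpoint in }\ell\Omega\}=o(\ell^m),\qquad |V\,\triangle\,(\Pi_1\cap\ell\Omega)|=o(\ell^m).
\end{equation}
The first two limits now follow from the ergodic theorem.

An edge that leaves $V$ from a point at distance $t$ from the boundary of $\ell\Omega$ has length at least $t/2$ in $\R^d$. The layer $2^j\le t<2^{j+1}$ is covered by $C(\ell/2^j)^{m-1}$ sets of diameter $2^{j-2}$. Each contributes at most $\Delta$ edges, by Lemma \ref{lem:deg}. The sum over $j\ge0$ is $O(\ell^{m-1})$ because $m\ge2$. The layer $t<1$ contains at most $4\Per(\Omega)\ell^{m-1}$ points of $\Pi_2$, except with exponentially small probability. These bounds depend on $\Omega$ and $\ell$ only through $\ell\Omega$, which gives the scaling of $C(\Omega)$. \qed

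\subsection{Proof of Theorem \ref{thm:local}(b): upper bound}

Write $J=J_{\tau,\theta}$, and fix $s>1$ and $\eta>0$. Merging the parts of high index shows that finite partitions suffice in the definition of $J$. By \cite{BCG}, every finite partition of a bounded Lipschitz domain into sets of finite perimeter is an $L^1$ limit of partitions with polyhedral interfaces, with convergence of the interface area. So $s\Omega$ has a finite partition $(E_i)$, whose interface $\Gamma$ is triangulated by finitely many $(m-1)$-simplices, such that
\[
\tau\Hd^{m-1}(\Gamma)+\theta^2\sum_i|E_i|^2\le J(s\Omega)+\eta\le s^{2m}J(\Omega)+\eta .
\]
For each simplex $S$, with unit normal $\nu_S$, choose $\psi_S$ within $\eta$ of the infimum in \eqref{eq:tau}, and set $\psi_S=0$ off $\Pi_1$. Let $b\ge1$ bound all the $|\psi_S|$.

Let $v$ be an independent random vector with a smooth density $\xi$, whose support is so small that $\Omega-v$ stays in a fixed compact subset of $s\Omega$. For $x\in V$ put $\hat x=x/\ell-v$. If $\hat x$ is within $b/\ell$ of some simplex, let $S$ be the first such simplex, and label $x$ by the part containing $\hat x+\psi_S(x)\nu_S/\ell$. Otherwise label $x$ by the part containing $\hat x$.

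\smallskip\noindent\emph{The cut.} We bound its expectation over $v$. An edge $xy$ can be cut only if $\hat x$ is within $(b+|x-y|)/\ell$ of $\Gamma$. This has probability at most $C(b+|x-y|)/\ell$. Fix $R\ge1$. Three classes of edges contribute little.
\begin{itemize}[itemsep=0pt]
\item By Lemma \ref{lem:deg}, at most $C(\ell/r)^m$ edges in $V$ are longer than $r$. So edges longer than $R$ contribute at most $CbR^{1-m}\ell^{m-1}$.
\item By \eqref{eq:defect}, defects of length at most $R$ contribute $o(\ell^{m-1})$.
\item Edges with $\hat x$ within $C(b+R)/\ell$ of the $(m-2)$-skeleton of $\Gamma$ contribute $O(\ell^{m-2})$.
\end{itemize}
Any other cut edge belongs to $\G$ and is near exactly one simplex $S$. Write $\hat x=p+t\nu_S$ with $p\in S$. The two numbers
\[
t+\psi_S(x)/\ell\qquad\text{and}\qquad t+\big(\nu_S\cdot(y-x)+\psi_S(y)\big)/\ell
\]
must then have opposite signs. This has probability at most
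\[
\ell^{-1}\big|\nu_S\cdot(y-x)+\psi_S(y)-\psi_S(x)\big|\,\big(h_S(x/\ell)+O(\ell^{-1})\big),
\qquad h_S(z):=\int_S\xi(z-p)\,d\Hd^{m-1}(p).
\]
Since $\int h_S=\Hd^{m-1}(S)$, the ergodic theorem bounds the sum over edges by $((\tau+\eta)\Hd^{m-1}(S)+o(1))\ell^{m-1}$. Letting $R\to\infty$, we find shifts $v=v_\ell$ for which the cut is at most $((\tau+\eta)\Hd^{m-1}(\Gamma)+o(1))\ell^{m-1}$.

\smallskip\noindent\emph{The volumes.} Fix $N$. From each label class, split off its intersection with each component of $G$ that has at most $N$ vertices. This cuts no further edge, and the new parts contribute $O(N\ell^m)$ to $\sum\vol(A)^2$, which is negligible.

Let $\theta_N$ be the intensity of the degree on components of $\G$ with more than $N$ vertices, so that $\theta_N\downarrow\theta$. A component of $\G$ inside $\ell\Omega$ that touches no defect is also a component of $G$. By \eqref{eq:defect} and part (a), only $o(\ell^m)$ components meeting $\ell\Omega$ fail this condition. So what remains of class $i$ has volume at most $(\theta_N|E_i|+o(1))\ell^m$. Letting $N\to\infty$, $\eta\to0$ and $s\to1$ gives $\limsup F_\ell(V)/\ell^{m-1}\le J(\Omega)$. \qed

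\subsection{Proof of Theorem \ref{thm:local}(b): lower bound}

If $\tau=0$ then $J(\Omega)=0$, so assume $\tau>0$. Let $\A=\{A_1,A_2,\ldots\}$ attain $F_\ell(V)$. By the upper bound and part (a), there is a constant $B$ with
\begin{equation}\label{eq:B}
\cut(\A)+\partial V\le B\ell^{m-1}.
\end{equation}
Label the vertices of $\G$ by $\lambda(x)=i$ if $x\in A_i$, and by $\lambda(x)=0$ if $x\notin V$. Put $A_0=\emptyset$.

We need three lemmas, which are proved in Section \ref{sec:rest}. The first is a stationary form of max-flow/min-cut duality.

\begin{lemma}[Flows]\label{lem:flow}
For each unit vector $\nu$ there is a translation-covariant antisymmetric function $j_\nu(x,y)$ on the edges of $\G$, vanishing off $\Cl$, such that
\[
|j_\nu|\le1,\qquad\sum_{y\sim x}j_\nu(x,y)=0,\qquad\langle w_\nu\rangle=\tau\nu,\quad\text{where }w_\nu(x):=\frac12\sum_{y\sim x}j_\nu(x,y)(y-x).
\]
\end{lemma}

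Give a vertex of $\G$ the weight $W(x):=\sum_{y\sim x}(1+|x-y|)$, and write $W(A)=\sum_{x\in A}W(x)$. For a cube $q$, let $sq$ be the concentric cube with side $s$ times as long.

\begin{lemma}[Isoperimetry]\label{lem:iso}
If $\tau>0$, there is $C_0=C_0(m,k)$ such that the following holds almost surely for each $\alpha>0$. Let $q=(-\frac a2,\frac a2)^m$ with $a\to\infty$. Uniformly over sets $A\subset\Pi_1\cap4q$ joined to $(\Pi_1\cap4q)\setminus A$ by at most $\alpha a^{m-1}$ edges,
\[
\min\big\{W(\Cl\cap3q\cap A),\,W((\Cl\cap3q)\setminus A)\big\}\le\big(C_0\alpha^{\frac m{m-1}}+o(1)\big)a^m .
\]
\end{lemma}

Tile $\R^m$ by cubes of side $a$, and call two cubes adjacent if they touch.

\begin{lemma}[Connected sets of cubes]\label{lem:animal}
Let $(Z_q)$ be identically distributed nonnegative variables, independent within each residue class of cubes modulo $N$. For every $\eta>0$ there is $s=s(\eta,N,m)$ with the following property. If $\E e^{sZ_q}\le2$, then with probability at least $1-C\ell^{2m}e^{-\log^2\ell}$, every finite connected set $\mathcal Y$ of at least $\log^2\ell$ cubes that meets $B(0,\ell^2)$ satisfies $\sum_{q\in\mathcal Y}Z_q\le\eta|\mathcal Y|$.
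\end{lemma}

\noindent\emph{Step 1: good cubes.} Fix $\alpha$ so small that $\beta:=2C_0\alpha^{m/(m-1)}<\theta/3$. Take $a\ge64$ and $\varepsilon_0\in(0,1)$. Call a vertex of $\G$ \emph{large} if its component has more than $a^{1/4}$ vertices. A cube $q$ is \emph{good} if the following four conditions hold, and \emph{bad} otherwise.
\begin{enumerate}[itemsep=0pt,label=(G\arabic*)]
\item Every open ball of radius $\sqrt a$ centered in $7q$ contains more than $k$ points of $\Pi_1$.
\item All points of $\Pi_{1+\varepsilon_0}\cap5q$ are $\varepsilon_0$-settled.
\item The degrees of the large vertices in $q$ sum to at least $(\theta-\beta)a^m$.
\item Every labeling of $\Pi_1\cap4q$ with at most $\alpha a^{m-1}$ bichromatic edges has a \emph{dominant label}, meaning that the large vertices in $3q$ with other labels have total weight at most $\beta a^m$.
\end{enumerate}

If $x$ selects $y$, the open ball $B(x,|x-y|)$ contains at most $k$ points. So (G1) forces all edges of $\G$ meeting $6q$ to be shorter than $\sqrt a$. It follows that goodness is determined by the restriction of $\Pi$ to $9q$.

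As $a\to\infty$, (G1) and (G3) hold with probability tending to one. So does (G4), for the following reason. The large vertices of $3q$ outside $\Cl$ have weight $o_P(a^m)$, and $W(\Cl\cap3q)\ge3\beta a^m$ with probability tending to one. Suppose that every label class misses more than $\frac34\beta a^m$ of the weight of $\Cl\cap3q$. Then some union $A$ of classes and its complement both have weight at least $\frac34\beta a^m$, contrary to Lemma \ref{lem:iso}. Finally, for fixed $a$, (G2) holds with probability tending to one as $\varepsilon_0\to0$.

We can therefore fix $a$ and $\varepsilon_0$ so that a cube is good with probability as close to one as we wish. In particular, Lemma \ref{lem:animal} applies to the indicators of bad cubes with $\eta=\frac12$. A field with a given dependence range and marginals close to one dominates a Bernoulli field with parameter close to one \cite{LSS}. So the probability $\pi$ that a cube lies in an infinite connected set of good cubes can also be made close to one.

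\smallskip\noindent\emph{Step 2: the interface.} Call a good cube $q$ \emph{pure} if $\lambda$ has at most $\alpha a^{m-1}$ bichromatic edges in $4q$, and \emph{mixed} otherwise. Since $\theta-\beta>2\beta$, (G3) and (G4) show that a pure cube has a unique dominant label, and that adjacent pure cubes have the same one.

A mixed cube lies within $O(a)$ of $\ell\Omega$. By (G2), its bichromatic edges are edges of $G$, so they are counted in \eqref{eq:B}. Hence there are at most $5^mB\ell^{m-1}/(\alpha a^{m-1})$ mixed cubes.

Let $D$ be the set of bad or mixed cubes that meet $B(0,\ell^2)$. Off $D$, let $\sigma(q)$ be the dominant label if $q$ meets this ball, and $0$ otherwise. Then $\sigma$ agrees on adjacent cubes off $D$.

Let $I$ be the union of the components of $D$ whose diameter, in lattice steps, is at least $\log^2\ell$. Let $I^*$ consist of $I$ and all cubes adjacent to it. At most half of the cubes of $I$ are bad, so the number of its cubes satisfies
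\begin{equation}\label{eq:I}
|I|\le\frac{2\cdot5^mB}{\alpha a^{m-1}}\,\ell^{m-1}.
\end{equation}

We remove the other components from $D$ one at a time. For such a component $Y$, let its \emph{fill} be the complement of the unbounded component of $Y^c$. For any finite connected set $Y$ of cubes, the cubes of this unbounded component that are adjacent to $Y$ form a connected set \cite{Timar}. Here they lie off $D$, so they share one value of $\sigma$. Assign that value to the whole fill, and delete the fill from $D$.

A fill has diameter less than $\log^2\ell$, so it cannot meet $I^*$. At the end, $\sigma$ is defined off $I$ and agrees on adjacent cubes. Every cube of $I^*\setminus I$ that meets $\ell\Omega$ is pure and still carries its dominant label.

Put $E_i^\ell:=\Omega\cap\ell^{-1}\{\sigma=i\}$. By \eqref{eq:I}, these sets have bounded total perimeter and cover all but $o(1)$ of $\Omega$. Renumber the labels, together with the sets $A_i$, by decreasing $|E_i^\ell|$. The isoperimetric inequality gives
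\[
\sum_{i>N}|E_i^\ell|\le(|\Omega|/N)^{1/m}\sum_i|E_i^\ell|^{1-1/m}\le CN^{-1/m}.
\]
So along a subsequence that realizes $\liminf F_\ell(V)/\ell^{m-1}$, the sets $E_i^\ell$ converge in $L^1$ to a partition $(E_i)$ of $\Omega$ with finite total perimeter.

\smallskip\noindent\emph{Step 3: few defects lie on the interface.} We claim that
\begin{equation}\label{eq:few}
\#\{\text{edges of $\G$ that are not in $G$ and have both ends in }I^*\cap\ell\Omega\}=o(\ell^{m-1}).
\end{equation}
For any fixed $\varepsilon$ and large $\ell$, such an edge is selected by an $\varepsilon$-unsettled point of $I^*$. Fix $\eta>0$ and a large $R$.

A set of diameter $R$ contains at most $k$ points with $r_k>R$. By walking along a spanning tree of each component, we can cover $I^*$ by $Ca|I^*|/R$ such sets.

For the remaining points, let $Z_q$ count the $\varepsilon$-unsettled points of $q$ with $r_k\le R$. This variable depends only on $\Pi$ within distance $4R$ of $q$. It is at most $|\Pi_2\cap q|$ and tends to zero almost surely as $\varepsilon\to0$. By dominated convergence, Lemma \ref{lem:animal} applies for small $\varepsilon$.

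Thus $I^*$ contains at most $(\eta+Cka/R)|I^*|$ unsettled points. With \eqref{eq:I}, this proves \eqref{eq:few}.

\smallskip\noindent\emph{Step 4: the cut.} Let $\zeta:\R^m\to[0,1]$ be $(4/a)$-Lipschitz, equal to $1$ within distance $a/4$ of $I$, and equal to $0$ beyond distance $a/2$. Define
\[
u_i(x):=\zeta(x)\one\{\lambda(x)=i\}+(1-\zeta(x))\one\{\sigma(x)=i\},
\]
where $\sigma(x)$ is the value on the cube containing $x$. Let $\TV(u_i)$ be the sum of $|u_i(x)-u_i(y)|$ over the edges of $\Cl$ inside $\ell\Omega$.

An edge, viewed as a segment, contributes nothing if it stays farther than $a/2$ from $I$, because $\sigma$ is constant along it. An edge contained in $I$ has $\zeta=1$ at both ends. Any other edge meets a cube of $I^*\setminus I$, so it is shorter than $\sqrt a\le a/8$ and has both ends in $I^*$. If it meets $I$, then again $\zeta=1$ at both ends. If not, then $\sigma(x)=\sigma(y)$ and
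\[
\sum_i|u_i(x)-u_i(y)|\le2\cdot\one\{\lambda(x)\ne\lambda(y)\}+\frac8a|x-y|\,\one\{\lambda(y)\ne\sigma(y)\}.
\]
Sum over edges, using \eqref{eq:few} for the first term and (G4) and \eqref{eq:I} for the second. This gives
\begin{equation}\label{eq:TV}
\sum_i\TV(u_i)\le2\cut(\A)+\big(16\cdot15^mB\beta/\alpha+o(1)\big)\ell^{m-1}.
\end{equation}

Now let $\phi\in C_c^\infty(\Omega)$ and write $\phi_x=\phi(x/\ell)$. Since $j_\nu$ is antisymmetric and divergence-free,
\begin{align*}
\sum_{\text{edges }xy}j_\nu(x,y)\big(u_i(x)-u_i(y)\big)\frac{\phi_x+\phi_y}2
&=\frac12\sum_xu_i(x)\sum_{y\sim x}j_\nu(x,y)(\phi_y-\phi_x)\\
&=\frac1\ell\sum_xu_i(x)\,\nabla\phi(x/\ell)\cdot w_\nu(x)+O(\ell^{m-2}).
\end{align*}
Off the $O(\ell^{m-1})$ cubes of $I^*$, the function $u_i$ is the indicator of $\{\sigma=i\}$. Apply the ergodic theorem to the sums of $w_\nu$ and $|w_\nu|$ over cubes. After division by $\ell^{m-1}$, the right side converges to $\tau\int_{E_i}\dv(\phi\nu)$.

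Add these identities for finitely many pairs $(\phi_r,\nu_r)$ with $\phi_r\ge0$ and $\sum_r\phi_r\le1$. Because $|j_\nu|\le1$,
\[
\liminf\frac{\TV(u_i)}{\ell^{m-1}}\ge\tau\int_{E_i}\dv\Big(\sum_r\phi_r\nu_r\Big).
\]
By a partition of unity, such fields approximate uniformly every field in $C_c^1(\Omega;\R^m)$ of norm at most one. Since $E_i$ has finite perimeter, the supremum of the right side is $\tau\Per(E_i;\Omega)$. With \eqref{eq:TV},
\begin{equation}\label{eq:cutlow}
\liminf\frac{\cut(\A)}{\ell^{m-1}}\ge\frac\tau2\sum_i\Per(E_i;\Omega)-8\cdot15^mB\,\frac\beta\alpha .
\end{equation}

\smallskip\noindent\emph{Step 5: the volumes.} Let $q\subset\ell\Omega$ belong to an infinite connected set of good cubes. If $q$ lies in the fill of a removed component $Y$, this infinite set meets $Y$, so $Y$ contains a mixed cube. Hence $q$ is pure and $\sigma(q)$ is its dominant label, unless $q$ is within $\log^2\ell$ steps of a mixed cube. There are $o(\ell^m)$ such exceptions.

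In every other such cube, (G3) and (G4) show that the vertices with label $\sigma(q)$ have total degree at least $(\theta-2\beta)a^m$. The ergodic theorem and \eqref{eq:defect} give
\[
\liminf\frac{\vol(A_i)}{\ell^m}\ge\pi(\theta-2\beta)|E_i|.
\]
Combining this with \eqref{eq:cutlow},
\[
\liminf\frac{F_\ell(V)}{\ell^{m-1}}\ge\Big(\frac{\pi(\theta-2\beta)}\theta\Big)^2J(\Omega)-8\cdot15^mB\,\frac\beta\alpha .
\]
Let $\pi\to1$ and $\alpha\to0$. Then $\beta/\alpha=2C_0\alpha^{1/(m-1)}\to0$, and the lower bound follows. \qed

\subsection{Proof of Theorem \ref{thm:struct}}

Take $\ell^{m+1}=2\delta n/\gamma$. For open $U\subset\M$, define
\[
a_n(U):=\frac\ell n\,\#\{\text{cut edges with both ends in }U\},\qquad
b_n(U):=\frac{1}{n\ell^m}\sum_{A\in\A_n}\vol(A\cap U)^2 .
\]
For each $s>0$, Theorem \ref{thm:global} at scale $s^{-1/(m+1)}\ell$ gives
\begin{equation}\label{eq:s}
a_n(U)+s\,b_n(U)\ge s^{1/(m+1)}\Lambda\mu(U)-o_P(1).
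\end{equation}
Near-optimality gives $a_n(\M)+b_n(\M)\to\Lambda$.

Suppose that $U$ has null boundary. Apply \eqref{eq:s} with $s=1$ to $U$ and to $\M\setminus\overline U$. Since $a_n$ and $b_n$ are superadditive, we get $a_n(U)+b_n(U)\to\Lambda\mu(U)$. Subtract this from \eqref{eq:s} and let $s\to1$ from both sides. Then
\[
b_n(U)\to\frac{\Lambda\mu(U)}{m+1},\qquad a_n(U)\to\frac{m\Lambda\mu(U)}{m+1}.
\]
The second limit gives (b). The first, with $U=\M$, gives $\ell\gamma/N_n\to2\Lambda/((m+1)\delta)$, which is (a). \qed

\section{Proofs of the remaining results}\label{sec:rest}

\subsection{Proof of Lemma \ref{lem:const}}

(a) Tile $\R^m$ by cubes of side $L$. The functional $J=J_{\tau,\theta}$ is superadditive on disjoint open sets. In the other direction, use near-optimal partitions in the cubes contained in $K\Omega$, and make each of the $O(K^{m-1})$ remaining pieces a single part. Therefore
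\[
\frac{J((0,L)^m)}{L^m}\le\liminf_{K\to\infty}\frac{J(K\Omega)}{|K\Omega|}\le\limsup_{K\to\infty}\frac{J(K\Omega)}{|K\Omega|}\le\frac{J((0,L)^m)}{L^m}+\frac{m\tau}L .
\]
So the limit exists and does not depend on $\Omega$. The same argument applies to $J_{1,1}$.

If $\tau\theta=0$, the limit is zero. Otherwise take $s^{m+1}=\tau/\theta^2$. Then $J_{\tau,\theta}(s\Omega)=\tau s^{m-1}J_{1,1}(\Omega)$, so the limit is $\kappa_m\tau/s=\Lambda$.

Unit cubes give $\kappa_m\le m+1$. By the isoperimetric inequality, $\kappa_m\ge\min_{t>0}\{\frac m2(v_m/t)^{1/m}+t\}$, which is the stated lower bound.

(b) If $\Cl$ is empty, Lemma \ref{lem:flow} gives $\tau=0$. So $\tau>0$ implies $\theta>0$, and it remains to show that $\tau>0$ for large $k$.

Tile $\R^m$ by cubes of side $b=(k/2)^{1/m}/(5\sqrt m)$. Call a cube \emph{open} if it contains a point of $\Pi_1$ and at most $k$ points lie within distance $2\sqrt m\,b$ of it. This neighborhood has volume at most $k/2$, so the probability of being open tends to one as $k\to\infty$. The dependence range, measured in cubes, depends only on $m$. Any two points in open cubes that share a face are joined in $\G$.

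Take $k$ large. By \cite{LSS} and a count of paths, with probability tending to one as $L\to\infty$, every top-to-bottom path of touching cubes in a planar $L\times L$ array contains at least $L/2$ open cubes. By Menger's theorem, the array then has $L/2$ disjoint open left-to-right crossings.

Hence a box of side $Lb$ contains, in expectation, at least $L^{m-1}/3$ disjoint paths of $\G$ that cross it in the first coordinate direction $\nu$. Along each path the terms in \eqref{eq:tau} sum to at least $(L-2)b-2\|\psi\|_\infty$. Dividing by $(Lb)^m$ and letting $L\to\infty$ gives $\tau\ge b^{1-m}/3$. \qed

\subsection{Proof of Lemma \ref{lem:deg}}

Let $r_x$ be the distance from $x$ to its $k$th nearest neighbor, and let $B_x$ be the closed ball with center $x$ and radius $r_x$. Given $z\in\R^d$, cover $\R^d$ by $N_d$ cones with apex $z$ and angular diameter less than $\pi/3$.

Suppose that one cone contains $k+1$ points $x\ne z$ with $z\in B_x$. The farthest of them has $k$ others at distance less than $|x-z|\le r_x$, which is impossible. So $z$ lies in at most $kN_d+1$ of the balls. This bounds the degrees.

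If $r_x\ge r$ and $B_x$ meets a ball of radius $r$ centered at $z$, then $B_x$ contains a ball of radius $r$ within distance $3r$ of $z$. Comparing volumes, there are at most $3^d(kN_d+1)$ such points $x$. Each of them selects $k$ edges. \qed

\subsection{Proof of Lemma \ref{lem:crude}}

Put $s=\lceil\ell^m\rceil$. While at least $s$ points of $V$ remain, take a smallest closed ball $B(z,r)$ that is centered at a remaining point and contains at least $s$ remaining points. The remaining points in $B(z,2r)$ are covered by $9^d$ balls of radius $r/2$ centered at remaining points. By minimality of $r$, there are at most $9^ds$ such points.

Choose $r'$ uniformly in $[r,2r]$, and remove the remaining points of $B(z,r')$ as one part. An edge of length $t$ is separated with probability at most $\min(t/r,1)$. By condition \ref{a:M} and Lemma \ref{lem:deg}, for $u\le1$ at most $C\min(s,u^{-m})$ edges of length at least $ur$ have a remaining endpoint in $B(z,2r)$. So some choice of $r'$ cuts at most
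\[
C\int_0^1\min(s,u^{-m})\,du\le2Cs^{1-1/m}
\]
edges between remaining points.

There are at most $|V|/s$ steps, and the points left over form a last part. The cut is $O(|V|/\ell)$, and $\sum\vol(A)^2\le9^d\Delta^2s|V|$. \qed

\subsection{Proof of Lemma \ref{lem:flow}}

Consider the $L^1$ space of covariant functions $g(x,y)$ on oriented edges, with norm $\frac12\langle\sum_{y\sim x}|g(x,y)|\rangle$. By \eqref{eq:tau}, $\tau$ is the distance from $\nu\cdot(y-x)$ to the subspace of gradients $\psi(y)-\psi(x)$. By the Hahn--Banach theorem, there is a covariant $j$ with $|j|\le1$ that annihilates all gradients and pairs with $\nu\cdot(y-x)$ to give $\tau$.

The mass transport identity $\langle\sum_yg(x,y)\rangle=\langle\sum_yg(y,x)\rangle$ lets us replace $j$ by its antisymmetric part. Orthogonality to gradients then reads $\langle\psi(x)\sum_yj(x,y)\rangle=0$ for all bounded $\psi$. So $j$ is divergence-free.

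For every unit vector $\nu'$, pairing $j$ with $\nu'\cdot(y-x)+\psi(y)-\psi(x)$ and minimizing over $\psi$ gives $\nu'\cdot\langle w_\nu\rangle\le\tau$. Equality holds for $\nu'=\nu$, so $\langle w_\nu\rangle=\tau\nu$.

On a finite component, $\sum_xw_\nu(x)=-\sum_xx\sum_yj(x,y)=0$. By mass transport, setting $j=0$ on all finite components leaves $\langle w_\nu\rangle$ unchanged. \qed

\subsection{Proof of Lemma \ref{lem:iso}}

The argument follows the idea of Allard's strong constancy lemma \cite{Allard}. Restricted to $A$, the flows in the $m$ coordinate directions form a matrix field with small divergence. After local averaging, this field is close to a scalar function times the identity. These two facts together prevent the scalar function from oscillating.

Take any sequence $a\to\infty$ and sets $A=A_a$ as in the statement. Put $\Omega_0=(-\frac32,\frac32)^m$, so that $3q=a\Omega_0$. For $z\in\Omega_0$, let $\chi_a(z)=1$ if the vertex of $\Cl$ nearest to $az$ belongs to $A$, and $\chi_a(z)=0$ otherwise.

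\smallskip\noindent\emph{Step 1: $A$ is locally trivial.} Fix $R\ge1$. For $p\in\R^m$, let $\mathcal N(p)$ consist of the vertex of $\Cl$ nearest to $p$ and the endpoints of all edges of $\Cl$ that meet $B(p,R)$. Let $H_a$ be the set of $z\in\Omega_0$ such that $\mathcal N(az)$ meets both $A$ and its complement.

Since $\Cl$ is connected, there is a finite stationary radius $S(p)$ such that the vertices of $\mathcal N(p)$ are connected within $B(p,S(p))$. Fix $t$. If $z\in H_a$, $S(az)\le t$ and $a>2t$, then $az$ is within $t$ of an endpoint of one of the at most $\alpha a^{m-1}$ edges in the statement. Hence
\[
\limsup|H_a|\le3^m\,\mathrm P(S(0)>t).
\]
As $t$ is arbitrary, $|H_a|\to0$.

\smallskip\noindent\emph{Step 2: averaged flows.} Let $\nu$ be a coordinate vector. Let $T$ be the vector measure that carries the flow $j_\nu(x,y)$ along each segment from $x$ to $y$. It is stationary with intensity $\tau\nu$. Let $T^A$ be its part on edges with both ends in $A$, and put
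\[
v_a(z):=\frac{T^A(B(az,R))}{|B(0,R)|},\qquad
\eta_R^2:=3^m\,\E\Big|\frac{T(B(0,R))}{|B(0,R)|}-\tau\nu\Big|^2 .
\]
By the mean ergodic theorem, $\eta_R\to0$ as $R\to\infty$.

Off $H_a$, we have $T^A(B(az,R))=\chi_a(z)\,T(B(az,R))$. On $H_a$, we bound $|T^A|$ by the total variation measure of $T$. Step 1 and the ergodic theorem then give
\begin{equation}\label{eq:L2}
\limsup_{a\to\infty}\|v_a-\tau\chi_a\nu\|_{L^2(\Omega_0)}\le\eta_R .
\end{equation}

The divergence of $T^A$ consists of atoms $-\sum_{y\notin A}j_\nu(x,y)$ at the points $x\in A$. For large $a$, all edges at vertices within distance $R$ of $3q$ lie in $4q$. Since $|j_\nu|\le1$, averaging and rescaling give
\begin{equation}\label{eq:L1}
\|\dv v_a\|_{L^1(\Omega_0)}\le\alpha .
\end{equation}

\smallskip\noindent\emph{Step 3: compactness.} Fix $1<p<m/(m-1)$, so that $L^1(\Omega_0)$ embeds compactly in $W^{-1,p}(\Omega_0)$. Write
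\[
\tau\,\partial_\nu\chi_a=\dv v_a-\dv(v_a-\tau\chi_a\nu).
\]
By \eqref{eq:L2} and \eqref{eq:L1}, the left side lies within $C\eta_R+o(1)$ of a compact subset of $W^{-1,p}$ that does not depend on $R$. The functions $\chi_a$ do not depend on $R$ either. Since $\tau>0$, the sequence $\nabla\chi_a$ is precompact in $W^{-1,p}$.

On a cube, Ne\v cas's inequality states that $\|\chi-\bar\chi\|_{L^p}\le C\|\nabla\chi\|_{W^{-1,p}}$, where $\bar\chi$ is the mean of $\chi$. It is the dual form of \cite[Theorem III.3.1]{Galdi}. So a subsequence of $\chi_a$ converges in $L^p$, and the limit is an indicator $\one_E$.

Test the last display against $\phi\in C_c^\infty(\Omega_0)$, and let $a\to\infty$ and then $R\to\infty$. This gives $\tau|\int_E\partial_\nu\phi|\le\alpha\|\phi\|_\infty$, and hence $\Per(E;\Omega_0)\le m\alpha/\tau$. By the relative isoperimetric inequality,
\[
\min\{|E|,|\Omega_0\setminus E|\}\le C(\alpha/\tau)^{m/(m-1)} .
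\]

\smallskip\noindent\emph{Step 4: back to vertices.} By symmetry, suppose that the minimum is $|E|$. Take $R=1$ in Step 1. If $x\in\Cl\cap3q\cap A$ and $az\in B(x,1)\cap3q$, then $\chi_a(z)=1$ or $z\in H_a$. Therefore
\[
a^{-m}W(\Cl\cap3q\cap A)\le C\int_{\{\chi_a=1\}\cup H_a}W\big(\Pi_1\cap B(az,1)\big)\,dz\longrightarrow Cv_m\langle W\rangle|E| .
\]
Every sequence thus has a subsequence that obeys the stated bound, which proves the uniform statement. \qed

\subsection{Proof of Lemma \ref{lem:animal}}

Choose $t$ with $t\eta=2+\log(2\cdot3^m)$, and put $s=tN^m$. H\"older's inequality over the $N^m$ residue classes gives
\[
\E\exp\Big(t\sum_{q\in\mathcal Y}Z_q\Big)\le\big(\E e^{sZ_q}\big)^{|\mathcal Y|/N^m}\le2^{|\mathcal Y|}.
\]
At most $(3^me)^r$ connected sets of $r$ cubes contain a given cube. By Markov's inequality, one of them violates the bound with probability at most $(3^me)^r2^re^{-t\eta r}=e^{-r}$. Sum over $r\ge\log^2\ell$ and over the $O(\ell^{2m})$ cubes that meet $B(0,\ell^2)$. \qed

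\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}

\bibitem{Allard} W.~K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. \emph{Proc. Sympos. Pure Math.} 44, 1986.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BB} P.~J. Bickel and L. Breiman. Sums of functions of nearest neighbor distances, moment bounds, limit theorems and a goodness of fit test. \emph{Ann. Probab.} 11, 1983.

\bibitem{Louvain} V.~D. Blondel, J.-L. Guillaume, R. Lambiotte and E. Lefebvre. Fast unfolding of communities in large networks. \emph{J. Stat. Mech.}, P10008, 2008.

\bibitem{BCG} A. Braides, S. Conti and A. Garroni. Density of polyhedral partitions. \emph{Calc. Var. Partial Differential Equations} 56, 2017.

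\bibitem{BP} A. Braides and A. Piatnitski. Homogenization of ferromagnetic energies on Poisson random sets in the plane. \emph{Arch. Ration. Mech. Anal.} 243, 2022.

\bibitem{DVJ} D.~J. Daley and D. Vere-Jones. \emph{An Introduction to the Theory of Point Processes}, Vol.~II, 2nd ed. Springer, 2008.

\bibitem{DS} E. Davis and S. Sethuraman. Consistency of modularity clustering on random geometric graphs. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem{Galdi} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed. Springer, 2011.

\bibitem{GTS} N. Garc\'ia Trillos and D. Slep\v cev. Continuum limit of total variation on point clouds. \emph{Arch. Ration. Mech. Anal.} 220, 2016.

\bibitem{Gold} J. Gold. Isoperimetry in supercritical bond percolation in dimensions three and higher. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.

\bibitem{GM} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430, 1990.

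\bibitem{GSA} R. Guimer\`a, M. Sales-Pardo and L.~A.~N. Amaral. Modularity from fluctuations in random graphs and complex networks. \emph{Phys. Rev. E} 70, 2004.

\bibitem{HM} O. H\"aggstr\"om and R. Meester. Nearest neighbor and hard sphere models in continuum percolation. \emph{Random Structures Algorithms} 9, 1996.

\bibitem{HH} F. Han and Z. Huang. Azadkia--Chatterjee's correlation coefficient adapts to manifold data. arXiv preprint, 2022.

\bibitem{Levine} J.~H. Levine et al. Data-driven phenotypic dissection of AML reveals progenitor-like cells that correlate with prognosis. \emph{Cell} 162, 2015.

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25, 1997.

\bibitem{MS} C. McDiarmid and F. Skerman. Modularity and random graphs. arXiv:2509.22066, 2025.

\bibitem{MTTV} G.~L. Miller, S.-H. Teng, W. Thurston and S.~A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44, 1997.

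\bibitem{MP} T. M\"uller and M.~D. Penrose. Optimal Cheeger cuts and bisections of random geometric graphs. \emph{Ann. Appl. Probab.} 30, 2020.

\bibitem{NG} M.~E.~J. Newman and M. Girvan. Finding and evaluating community structure in networks. \emph{Phys. Rev. E} 69, 2004.

\bibitem{PY} M.~D. Penrose and J.~E. Yukich. Limit theory for point processes in manifolds. \emph{Ann. Appl. Probab.} 23, 2013.

\bibitem{Pisztora} A. Pisztora. Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields} 104, 1996.

\bibitem{RB1} J. Reichardt and S. Bornholdt. Statistical mechanics of community detection. \emph{Phys. Rev. E} 74, 2006.

\bibitem{RB2} J. Reichardt and S. Bornholdt. When are networks truly modular? \emph{Physica D} 224, 2006.

\bibitem{Timar} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.

\bibitem{Leiden} V.~A. Traag, L. Waltman and N.~J. van Eck. From Louvain to Leiden: guaranteeing well-connected communities. \emph{Sci. Rep.} 9, 2019.

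\end{thebibliography}

\end{document}
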